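\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\HOGC}{\mathsf{HOGC}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mO}{\mathsf{O}}
\newcommand{\mP}{\mathsf{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Oriented hairy graphs, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson, Willwacher and \v Zivkovi\'c proved that the complex of directed acyclic graphs with labelled hairs in dimension $n+1$ is quasi-isomorphic to the complex of undirected graphs with labelled hairs in dimension $n$. We give a short, self-contained proof, with all signs. It is an induction in which we delete the vertex next to one hair and regard its remaining edges as new hairs.
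\end{abstract}

\maketitle

\section{Introduction}

By work of Chan, Galatius and Payne \cite{CGP}, the weight zero part of the compactly supported cohomology of the moduli space $\mathcal M_{g,S}$ is computed by a complex of undirected graphs with hairs labelled by $S$. This is the case $n=0$ of a family of complexes $\HGC^S_n$. In order to relate it to the ribbon graph complex, Andersson, Willwacher and \v Zivkovi\'c introduced analogous complexes $\HOGC^S_n$ of directed acyclic, or \emph{oriented}, graphs. Their main theorem compares the two families.

\begin{thm}[{\cite[Theorem 2]{AWZ}}]\label{thm:main}
For every $n\in\Z$ and every non-empty finite set $S$ there is an explicit combinatorial quasi-isomorphism
\[
F\colon \HOGC^S_{n+1}\longrightarrow \HGC^S_n .
\]
It preserves the loop order and commutes with bijections of $S$.
\end{thm}

The map $F$ kills every graph in which some vertex of valence $\geq 3$ has more than one outgoing edge. In the remaining graphs it replaces each zigzag $\leftarrow\!\bullet\!\rightarrow$ by one edge and forgets the directions.

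The purpose of this note is to give a simpler proof. Choose a hair $s$ and let $x$ be the vertex carrying it. Up to an acyclic complex, we may assume that $s$ is the only outgoing edge of $x$. If we now delete $x$, its $k$ incoming edges become outgoing hairs, and we are left with a smaller oriented hairy graph. The same deletion makes sense for undirected graphs, and it commutes with $F$. So the theorem for $S$ follows from the theorem for smaller graphs with hairs labelled by $(S\setminus\{s\})\sqcup\{1,\dots,k\}$. The induction starts at the empty graph.

Let us compare this with earlier work. For graphs without hairs, the comparison of the oriented and the undirected complex is due to Willwacher \cite{W}, who used the deformation theory of the $E_n$ operads. \v Zivkovi\'c \cite{Z1,Z2} found an explicit map, given by a sum over spanning trees, and his method was adapted to hairy graphs in \cite{AZ,AWZ}. Kalugin \cite{K} extended Theorem \ref{thm:main}, for even $n$, to Getzler--Kapranov complexes, again using spanning forests. Further proofs of Willwacher's theorem were given by Merkulov \cite{M} and by Merkulov, Willwacher and Wolff \cite{MWW}. These two concern graphs without hairs, and they produce zigzags through auxiliary complexes with two kinds of vertices.

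The proof in \cite{AWZ} passes to a skeleton complex with three types of edges and defines the dual of $F$ as a sum over spanning forests. Compatibility with the differentials is obtained from two telescoping sums, over cycles and over paths. The complex is then decomposed according to the underlying core graph, and each piece is reduced through a sequence of further complexes with a fourth type of edge. None of these constructions is needed here. That $F$ is a chain map comes down to the cancellation of two terms. That it is a quasi-isomorphism comes down to one mapping cone and one filtration, and involves no sign computation.

The map $F$ itself is that of \cite[Section 4.1.5]{AWZ}, up to sign conventions. Lemma \ref{lem:cone} below is a one-hair version of the ``bad vertex'' argument of \cite[Proposition 11]{AWZ}, which serves there to compare hairy and non-hairy graphs; see also \cite[Proposition 3]{W}. Sorting graphs by the valence of a distinguished vertex is a familiar device, used for example in \cite{LV}. If one unwinds our induction, it works through a graph from the hairs inwards, as the proof in \cite{AWZ} does. The new point is to let $S$ vary and to allow disconnected graphs. What remains after one step is then another instance of the theorem.

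\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:complexes} defines the graph complexes. In Section \ref{sec:proof} we construct $F$ and prove Theorem \ref{thm:main}. No result from the papers cited above is used.

\section{Preliminaries}\label{sec:prelim}

The ground field has characteristic zero, and differentials have degree $+1$. We fix $n\in\Z$. We write $[k]=\{1,\dots,k\}$, and $\sym_k$ for its symmetric group. We use two standard facts. Taking coinvariants under a finite group preserves quasi-isomorphisms. A map of complexes with finite filtrations is a quasi-isomorphism if its associated graded map is one.

Graphs are finite and are made of vertices and half-edges. Multiple edges and tadpoles are allowed. For a finite set $S$, an \emph{$S$-graph} has \emph{internal} vertices and univalent \emph{external} vertices, the latter being identified with the elements of $S$. The edge at $s\in S$ is called the \emph{hair} $s$. Isomorphisms fix $S$ pointwise. An $S$-graph may be disconnected or empty, but we require that \emph{every connected component contain an external vertex}.

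The \emph{complexity} of an $S$-graph $\Gamma$ is
\[
c(\Gamma)=\sum_{x\text{ internal}}\bigl(\val(x)-2\bigr),
\]
where $\val(x)$ is the valence of $x$. If $\Gamma$ is connected of loop order $g$, then counting half-edges gives $c(\Gamma)=2g-2+|S|$.

\section{Graph complexes}\label{sec:complexes}

\subsection{Undirected and oriented hairy graphs}
An \emph{undirected graph} is an $S$-graph all of whose internal vertices are at least trivalent. An \emph{oriented graph} is an $S$-graph with directed edges such that:
\begin{itemize}
\item there is no directed cycle;
\item every external vertex is a sink, and every internal vertex has an outgoing edge;
\item every internal vertex is either at least trivalent or a bivalent source $\leftarrow\!\bullet\!\rightarrow$.
\end{itemize}
In an oriented graph, therefore, every edge starts at an internal vertex, and an internal vertex with an incoming edge is at least trivalent. We call an internal vertex \emph{branching} if it is at least trivalent and has at least two outgoing edges.

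A \emph{line} is a component of the form $s\,\text{---}\,t$ in the undirected case, or $s\leftarrow\!\bullet\!\rightarrow t$ in the oriented case, where $s,t\in S$.

\subsection{Signs and differentials}
To each internal vertex $x$ and each edge $e$ we attach a symbol of the same name. The symbols are graded commutative, with degrees
\[
\begin{array}{c|cc}
 & |x| & |e|\\ \hline
\text{undirected graphs} & n & 1-n\\
\text{oriented graphs} & n+1 & -n
\end{array}
\]
In either row one of the two degrees is even, so vertex symbols commute with edge symbols. In the undirected case the symbol of an edge includes a choice of direction, and reversing this choice multiplies the symbol by $(-1)^n$.

A \emph{generator} is a graph together with a \emph{monomial}, that is, the product of all its symbols in some order. Its degree is that of the monomial. Let $\mU^S$ and $\mO^S$ be the graded vector spaces spanned by the undirected and by the oriented generators, respectively, modulo these sign rules and isomorphisms.

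Let $x$ be an internal vertex of a generator $\Gamma$, and let $I$ be a set of half-edges at $x$. Define $\Gamma_{x,I}$ by moving the half-edges in $I$ to a new internal vertex $y$, adding an edge $a\colon y\to x$, and multiplying the monomial \emph{on the left} by the degree one element $ya$. We call $\Gamma_{x,I}$ a \emph{splitting} of $x$ if it is again an undirected, respectively oriented, graph. The differential is the sum of all splittings,
\[
\delta\Gamma=\sum_{x,I}\Gamma_{x,I}.
\]
In the undirected case $I$ and its complement give the same element, since exchanging $x$ with $y$ and reversing $a$ each contribute $(-1)^n$. Only one of the two is included in the sum.

The differential preserves the complexity, so we have subcomplexes $\mU^S_c$ and $\mO^S_c$ of complexity $c$. They vanish for $c<0$. They are finite dimensional, because every edge ends at an external vertex or at a vertex of valence $\geq3$, so that there are at most $|S|+3c$ edges.

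\subsection{The connected parts}
The differential also preserves the number of components. For $S\neq\emptyset$, the connected graphs of loop order $g$ thus span direct summands
\begin{equation}\label{equ:summands}
\mathsf B_g\HGC^S_n\subset \mU^S_{2g-2+|S|},
\qquad
\mathsf B_g\HOGC^S_{n+1}\subset \mO^S_{2g-2+|S|}.
\end{equation}
The complexes $\HGC^S_n$ and $\HOGC^S_{n+1}$ of Theorem \ref{thm:main} are the products of these summands over all $g\geq0$.

\begin{rem}
In \cite[Sections 3.2.2 and 3.4.1]{AWZ} these complexes are defined as the duals of complexes whose differential contracts edges. The two descriptions are identified by the usual pairing, which counts isomorphisms of graphs with signs. Indeed, an edge $a$ of $\Gamma'$ with an isomorphism $\Gamma'/a\cong\Gamma$ is the same thing as a splitting of $\Gamma$ with an isomorphism to $\Gamma'$. We normalize the degrees so that splitting has degree $+1$ on both sides.

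Two conventions are needed for Theorem \ref{thm:main} to hold, and we have made them explicit. The set $S$ must be non-empty, since a non-empty directed acyclic graph has a sink. For $|S|=2$ the line must count as an undirected graph, as it does in \cite{AWZ} under the name $m_0$. The latter convention affects only the case $(g,|S|)=(0,2)$.
\end{rem}

\section{The comparison of oriented and undirected graphs}\label{sec:proof}

\subsection{The map}
Following \cite{AWZ}, we call an oriented graph without branching vertices a \emph{forest graph}. The monomial of an oriented graph can be arranged into \emph{blocks}, each consisting of an internal vertex followed by its outgoing edges. In a forest graph the blocks have the form $xe$, with $x$ at least trivalent, or $b\,e\,e'$, with $b$ a bivalent source.

\begin{defi}
The map $F\colon\mO^S\to\mU^S$ is zero on graphs with a branching vertex. In a forest graph it erases every bivalent source and joins the two edges at that source. It acts on the monomial block by block:
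\[
xe\longmapsto xe,\qquad b\,e\,e'\longmapsto \tilde e .
\]
Here $e$ keeps its direction in the first rule. In the second rule $\tilde e$ is the joined edge, directed backwards along $e$ and then forwards along $e'$.
\end{defi}

The two kinds of blocks have degrees $1$ and $1-n$, both before and after applying $F$. Exchanging $e$ with $e'$ contributes $(-1)^n$ on both sides. Hence $F$ is well defined and has degree zero. It evidently preserves the complexity, the loop order and the number of components, and it commutes with bijections of $S$.

\begin{lemma}\label{lem:split}
In an oriented graph a bivalent source has no splittings. If $x$ is at least trivalent and has a single outgoing half-edge $h$, then $\Gamma_{x,I}$ is a splitting if and only if $h\notin I$ and both $I$ and its complement have at least two elements.
\end{lemma}
\begin{proof}
In any splitting $I$ is non-empty. The vertex $x$ receives the edge $a$, so afterwards it must be at least trivalent, and it must keep an outgoing edge. This excludes bivalent $x$. In the second case it forces $h\notin I$. Then $a$ is the only outgoing edge of $y$, so $y$ must be at least trivalent as well. These conditions suffice, since passing to $\Gamma_{x,I}$ never creates a directed cycle.
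\end{proof}

\begin{prop}\label{prop:chain}
We have $F\delta=\delta F$.
\end{prop}
\begin{proof}
Suppose first that $\Gamma$ is a forest graph. The splittings of a vertex $x$ in $F\Gamma$ are indexed by the partitions of its half-edges into two sets of size at least two. Represent each partition by the set $I$ that does not contain the half-edge which is outgoing in $\Gamma$. By Lemma \ref{lem:split}, the same pairs $(x,I)$ index the splittings of $\Gamma$. Each $\Gamma_{x,I}$ is a forest graph with one additional block $ya$, so $F(\Gamma_{x,I})=(F\Gamma)_{x,I}$. Hence $F\delta\Gamma=\delta F\Gamma$.

Suppose next that $\Gamma$ has a branching vertex $x$, with $p\geq2$ outgoing edges. We must show that $F\delta\Gamma=0$. A splitting of $\Gamma$ can be a forest graph only if it splits $x$ and there is no other branching vertex. In such a splitting $x$ receives $a$, so it keeps exactly one outgoing edge. Thus $y$ has $p\geq2$ outgoing edges, and must be a bivalent source. It follows that $p=2$, and that $I$ consists of the initial half of one of the two outgoing edges $e_1,e_2$ of $x$.

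In this situation both choices of $I$ do give forest graphs, and $F$ takes them to the same undirected graph. Write the monomial of $\Gamma$ as
\[
x\,e_1e_2\,R=(-1)^n\,x\,e_2e_1\,R,
\]
where $R$ is the product of the other blocks. The choice of $e_1$ contributes
\[
ya\,x\,e_1e_2\,R=(y\,a\,e_1)(x\,e_2)\,R\ \longmapsto\ e_1\,x\,e_2\,F(R)=x\,e_1e_2\,F(R).
\]
Here the joined edge runs from $x$ to the end of $e_1$, and we have called it $e_1$ again. In the same way, the choice of $e_2$ contributes $(-1)^n\,x\,e_2e_1F(R)$. Undirected edges have degree $1-n$, so this equals $-x\,e_1e_2F(R)$. The two terms cancel.
\end{proof}

\subsection{The cancellation at one hair}
Fix $s\in S$ and a complexity $c$. In an oriented graph, let $x$ be the vertex at which the hair $s$ starts. Exactly one of the following holds:
\begin{itemize}
\item[(L)] the component of $s$ is a line;
\item[(T)] $x$ is at least trivalent, and the hair $s$ is its only outgoing edge;
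\item[(A)] $x$ is branching;
\item[(B)] $x$ is a bivalent source whose other edge ends at an internal vertex.
\end{itemize}
Let $\mP\subset\mO^S_c$ be spanned by the graphs of types (L) and (T).

\begin{lemma}\label{lem:cone}
The subspace $\mP$ is a subcomplex, and its inclusion into $\mO^S_c$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Splitting a vertex other than $x$ does not change the type. By Lemma \ref{lem:split}, the vertex $x$ cannot be split in types (L) and (B), and splitting it in type (T) gives type (T) again. So $\mP$ is a subcomplex. Moreover $\mO^S_c/\mP=A\oplus B$, where $A$ and $B$ are spanned by the graphs of types (A) and (B), and $\delta B\subset B$.

A graph of type (A) has exactly one splitting of type (B), namely the one that moves only the hair $s$ to the new vertex:
\[
x\rightarrow s\qquad\longmapsto\qquad x\leftarrow y\rightarrow s .
\]
This operation is invertible. In a graph of type (B), the internal vertex adjacent to the bivalent source at $s$ is at least trivalent and has an outgoing edge. Contracting the edge between them therefore makes that vertex branching, and it creates no directed cycle because $s$ is a sink. On monomials, the inverse removes the factor $ya$.

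Hence the component $A\to B$ of the differential is bijective. So $\mO^S_c/\mP$ is the mapping cone of an isomorphism, and is acyclic.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:main}
The map $F\colon\mO^S_c\to\mU^S_c$ is a quasi-isomorphism for every finite set $S$ and every $c$.
\end{prop}
\begin{proof}
For $c<0$ both sides vanish. For $c\geq0$ we use induction on the pair $(c,|S|)$, ordered lexicographically. If $S=\emptyset$, the only graph on either side is the empty one, and $F$ is an isomorphism. Otherwise fix $s\in S$. By Lemma \ref{lem:cone} it suffices to treat the restriction $F\colon\mP\to\mU^S_c$.

For a graph in $\mP$ or $\mU^S_c$, put $k=0$ if the component of $s$ is a line. Otherwise put $k=\val(x)-1\geq2$, where $x$ is the vertex adjacent to $s$. The map $F$ preserves $k$. A splitting of $x$ lowers $k$, because both resulting vertices are at least trivalent (in $\mP$ by Lemma \ref{lem:split}). All other splittings preserve $k$. So $k$ defines finite filtrations of both complexes, and the differential of the associated graded splits only the vertices other than $x$. We show that each $\gr_kF$ is a quasi-isomorphism.

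\smallskip
\emph{The case $k=0$.} A graph with $k=0$ is the disjoint union of a line from $s$ to some $t\in S\setminus\{s\}$ and an arbitrary $(S\setminus\{s,t\})$-graph of complexity $c$. Write the symbols of the line at the right end of the monomial. This identifies $\gr_0F$, up to a shift of degree, with the direct sum over $t$ of the maps
\[
F\colon\mO^{S\setminus\{s,t\}}_c\longrightarrow\mU^{S\setminus\{s,t\}}_c .
\]
These are quasi-isomorphisms by induction.

\smallskip
\emph{The case $k\geq2$.} Put $S'=(S\setminus\{s\})\sqcup[k]$ and $c'=c-k+1<c$. Given a generator of $\mO^{S'}_{c'}$ or $\mU^{S'}_{c'}$, merge the external vertices $1,\dots,k$ into one internal vertex $x$, attach a hair $e\colon x\to s$, and multiply the monomial \emph{on the right} by $xe$. The result is a generator of $\gr_k\mP$ or $\gr_k\mU^S_c$, respectively. In the oriented case it has no directed cycle, since the only edge leaving $x$ ends at $s$.

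Conversely, take a generator of $\gr_k\mP$ or $\gr_k\mU^S_c$, and number the $k$ half-edges at $x$ that do not belong to the hair $s$. Delete $x$ together with that hair, and attach the numbered half-edges to new external vertices $1,\dots,k$. Every component of the result contains an external vertex, and the remaining internal vertices are unchanged. In the oriented case the new external vertices are sinks, because the graph had type (T). In the undirected case, tadpoles and further hairs at $x$ turn into lines, which are allowed. So we obtain a generator of $\mO^{S'}_{c'}$ or $\mU^{S'}_{c'}$.

These two constructions are mutually inverse, and forgetting the numbering amounts to taking $\sym_k$-coinvariants. This gives the vertical isomorphisms, of degree one, in the diagram
\[
\begin{array}{ccc}
\bigl(\mO^{S'}_{c'}\bigr)_{\sym_k} & \xrightarrow{\quad F\quad} & \bigl(\mU^{S'}_{c'}\bigr)_{\sym_k}\\[4pt]
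\big\downarrow{\scriptstyle\cong} & & \big\downarrow{\scriptstyle\cong}\\[4pt]
\gr_k\mP & \xrightarrow{\ \gr_kF\ } & \gr_k\mU^S_c .
\end{array}
\]
They commute with the differentials, since the same vertices are split in both rows, and since $\delta$ multiplies monomials on the left. The square commutes, since $x$ is not branching and $F$ sends the block $xe$ to $xe$. The upper arrow is a quasi-isomorphism by induction. Hence so is the lower one.
\end{proof}

The map $F$ respects the decomposition by the number of components. By Proposition \ref{prop:main} it therefore restricts to a quasi-isomorphism between the two summands \eqref{equ:summands}, for every $g$. These restrictions commute with bijections of $S$. Their product over all $g$ is the map required in Theorem \ref{thm:main}. \hfill\qed

\end{document}
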